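\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\dia}{\hfill$\diamond$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NP}{{\sf NP}}

\begin{document}
\title{A Short Proof of the Core Dichotomy for Partitioned Matching Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Core Dichotomy}
\institute{}
\maketitle

\begin{abstract}
Benedek, Bir\'o, Kern, P\'alv\"olgyi and Paulusma proved that deciding if the core is non-empty is co-\NP-hard for uniform $b$-matching games with $b\leq 3$. Using two reductions between the classes, they deduced that for partitioned matching games the problem is polynomial-time solvable for width $c\leq 2$ and co-\NP-hard for width $c\leq 3$. We give short proofs of these results. One reduction from {\sc Positive $1$-in-$3$ SAT}, verified by counting edges modulo~$3$, yields both hardness results at once, even if every capacity is exactly~$3$. For width $c\leq 2$, we test all core inequalities by computing a single maximum weight matching.
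\end{abstract}

\section{Introduction}\label{s-intro}

We study the core of two extensions of matching games. In a $b$-matching game a player may have several partners. In a partitioned matching game, which models international kidney exchange, a player may own several vertices. For both classes, the complexity of finding a core allocation changes when ``several'' goes from two to three. The classification was completed by Benedek et al.~\cite{BBKPP25}, and our aim is to give a simpler proof of their result. We first fix the terminology.

\subsection{Basic Terminology}\label{s-basic}

A \emph{game} $(N,v)$ has a set $N$ of $n$ \emph{players} and assigns a value $v(S)\in\R$ to each \emph{coalition} $S\subseteq N$, with $v(\emptyset)=0$. For $x\in\R^N$, let $x(S)=\sum_{p\in S}x_p$. We call $x$ an \emph{allocation} if $x(N)=v(N)$, and we say that $S$ \emph{blocks} $x$ if $x(S)<v(S)$. The \emph{core} is the set of allocations that no coalition blocks. As in~\cite{BBKPP25}, we consider three problems:
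\begin{itemize}
\item[{\bf P1.}] decide if a given allocation is in the core, and return a blocking coalition if it is not;
\item[{\bf P2.}] decide if the game has a core allocation;
\item[{\bf P3.}] return a core allocation, or report that none exists.
\end{itemize}
An algorithm for P3 also solves P2. This is the sense in which P3 is shown to be hard, both in~\cite{BBKPP25} and here. When we call P1 co-\NP-complete, we mean its decision part.

Let $G=(V,E)$ be a simple graph with positive rational edge weights $w$, and let $G[S]$ be the subgraph induced by $S\subseteq V$. Given positive integer \emph{capacities} $b(p)$ for $p\in V$, a \emph{$b$-matching} is a set of edges that meets each vertex $p$ at most $b(p)$ times. For $b\equiv 1$ this is a \emph{matching}, and for $b\equiv 3$ a \emph{$3$-matching}. In the \emph{$b$-matching game} on $G$, the players are the vertices, and $v(S)$ is the largest weight of a $b$-matching in $G[S]$.

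In a \emph{partitioned matching game} on $G$, the set $V$ is partitioned into sets $V_p$ $(p\in N)$, and player $p$ \emph{owns} $V_p$. Now $v(S)$ is the largest weight of a matching in $G[\bigcup_{p\in S}V_p]$. The \emph{width} of the game is $c=\max_{p\in N}|V_p|$. A game of either kind is \emph{uniform} if $w\equiv 1$.

\subsection{Known Results for P1--P3}\label{s-known}

Bir\'o et al.~\cite{BKPW18} showed that P1 is co-\NP-complete for uniform $b$-matching games with $b\equiv 3$, even on bipartite graphs. They also gave a polynomial-time algorithm for $b\leq 2$, in which Sanit\`a and Verberk~\cite{SV24} later repaired a flaw.

Benedek et al.~\cite[Theorem~1]{BBKPP25} proved that P2 and P3 are co-\NP-hard for uniform $b$-matching games with $b\leq 3$ (see~\cite{BKPP19} for a conference version). They first reduce {\sc $3$-Regular Subgraph} on bipartite graphs to an auxiliary problem on nearly $3$-regular subgraphs. They then attach a $12$-vertex gadget to every vertex, and analyse in four cases how a minimal blocking coalition can meet a gadget. Their dichotomy for partitioned matching games~\cite[Corollary~1]{BBKPP25} rests on two further reductions, one in each direction between the two classes, and on the above results of~\cite{BKPW18}.

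We are not aware of any other proof of the hardness of P2. Aziz and Cs\'aji~\cite{AC26} recently used the result as a black box to show that the nucleon is hard to compute for both classes. The survey~\cite{BBJPY23} gives further background.

\subsection{New Proofs for P1--P3}\label{s-new}

In Section~\ref{s-hard} we prove the following result. It contains \cite[Theorem~1]{BBKPP25}, which we strengthen slightly from $b\leq 3$ to $b\equiv 3$.

\begin{theorem}\label{t-hard}
\emph{P1} is co-\NP-complete, and \emph{P2} and \emph{P3} are co-\NP-hard, both for uniform $b$-matching games with $b\equiv 3$ and for uniform partitioned matching games in which every player owns three vertices.
\end{theorem}

\noindent
The proof imitates the matching game on a triangle, whose core is empty because the three edges cover every player twice. We enlarge the three edges to three coalitions. The first is always available. The other two are given by a solution of a $1$-in-$3$ instance and by its complement. This removes the need for gadgets that control the payoffs of individual vertices, and with it the case analysis.

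In Section~\ref{s-easy} we prove the other half of the dichotomy, without passing through $b$-matching games.

\begin{theorem}\label{t-easy}
For partitioned matching games of width $c\leq 2$, each of \emph{P1}--\emph{P3} has a polynomial-time algorithm.
\end{theorem}

\noindent
Together, Theorems~\ref{t-hard} and~\ref{t-easy} give \cite[Corollary~1]{BBKPP25}. The only results we use without proof are the \NP-completeness of {\sc Positive $1$-in-$3$ SAT} and, for Theorem~\ref{t-easy}, Edmonds' algorithm and the ellipsoid method.

Several ingredients come from earlier work. The link between blocking coalitions and $3$-regular subgraphs is due to Bir\'o et al.~\cite{BKPW18}. From~\cite{BBKPP25} we take the allocation that pays all players except one root half of their capacity. Adding up three core inequalities is a standard argument, which appears inside the gadget of~\cite{BBKPP25} and, for another class of games, in a reduction of Conitzer and Sandholm~\cite{CS03}. Our splitting of vertices is a simple relative of Tutte's construction~\cite{Tu54}, which is used in~\cite{BBKPP25}. In Section~\ref{s-easy} we join the two vertices of each player by an auxiliary edge. We recall a similar device from the work of Cs\'aji, Kir\'aly and M\'esz\'aros-Karkus~\cite{CKM24} on non-transferable utility, and we claim no novelty for it.

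\section{The Proof of Theorem~\ref{t-hard}}\label{s-hard}

An instance of {\sc Positive $1$-in-$3$ SAT} consists of a set $U$ of \emph{variables} and a family of $3$-element subsets of $U$, called \emph{clauses}. A \emph{solution} is a set $A\subseteq U$ that contains exactly one variable of each clause. Deciding if a solution exists is \NP-complete~\cite{Sc78} (see also \cite[Problem LO4]{GJ79}). We may assume that every variable occurs in some clause.

From such an instance we build a graph $G=(N,E)$ whose vertices have \emph{labels} from $L=U\cup\{r,s,t\}$, where $r,s,t$ are new symbols (see Figure~\ref{f-graph}).

\begin{itemize}
\item Take a triangle with labels $r,s,t$. Its vertex labelled $r$ is the \emph{root} $\rho$.
\item For each clause $\{i,j,k\}$, take a copy of $K_{3,3}$ with labels $i,j,k$ on one side and $s,t,t$ on the other. Let $H$ be the disjoint union of these copies and the triangle.
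\item For each $\ell\in L$, let $m_\ell\geq 1$ be the number of vertices of $H$ labelled $\ell$. Take a new cycle of length $2m_\ell+2$ with one chord, call this graph $Q_\ell$, and label its vertices $\ell$. Exactly $2m_\ell$ of them have degree~$2$. Join each vertex of $H$ labelled $\ell$ to two of these, using each of them once.
\end{itemize}

\noindent
Let $E_\ell$ be the set of edges with at least one end in $Q_\ell$. Every vertex of $Q_\ell$ has degree~$3$ in $G$. Every vertex of $H$ labelled $\ell$ meets exactly two edges outside $H$, and both are in $E_\ell$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9,
 h/.style={circle,draw,minimum size=5.5mm,inner sep=0pt},
 q/.style={circle,fill,inner sep=1.5pt}]
\node[h] (r) at (0.7,0.8) {$r$};
\node[h] (s) at (0,-0.8) {$s$};
\node[h] (t) at (1.4,-0.8) {$t$};
\draw (r)--(s)--(t)--(r);
\node[h] (a1) at (3,0.8) {$i$};
\node[h] (a2) at (4.2,0.8) {$j$};
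\node[h] (a3) at (5.4,0.8) {$k$};
\node[h] (b1) at (3,-0.8) {$s$};
\node[h] (b2) at (4.2,-0.8) {$t$};
\node[h] (b3) at (5.4,-0.8) {$t$};
\foreach \m in {1,2,3} {\foreach \n in {1,2,3} {\draw (a\m)--(b\n);}}
\begin{scope}[xshift=9.4cm]
\node[q] (q1) at (90:0.95) {};
\node[q] (q2) at (150:0.95) {};
\node[q] (q3) at (210:0.95) {};
\node[q] (q4) at (270:0.95) {};
\node[q] (q5) at (330:0.95) {};
\node[q] (q6) at (30:0.95) {};
\node[h] (u1) at (-2,0) {$\ell$};
\node[h] (u2) at (2,0) {$\ell$};
\draw (q1)--(q2)--(q3)--(q4)--(q5)--(q6)--(q1)--(q4);
\draw (q2)--(u1)--(q3);
\draw (q5)--(u2)--(q6);
\end{scope}
\end{tikzpicture}
\caption{{\it Left:} the triangle of $H$ and the component of $H$ for a clause $\{i,j,k\}$. {\it Right:} the edge set $E_\ell$ when $m_\ell=2$. The black vertices form $Q_\ell$, and the white ones belong to $H$.}\label{f-graph}
\end{figure}

We define two uniform games with player set $N$. The first is the $b$-matching game on $G$ with $b\equiv 3$. For the second, split each $p\in N$ into three vertices, all owned by $p$. Each edge at $p$ that is not in $H$ gets one of these vertices to itself. If $p$ is in $H$, then the edges of $H$ at $p$ share the third. The resulting graph is a disjoint union of $H$ and isolated edges, and we take the partitioned matching game on it.

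Call $M\subseteq E$ \emph{admissible} if $M\cap E(H)$ is a matching. The admissible sets are the matchings of the split graph, and each of them is a $3$-matching of $G$. Hence both games satisfy the following property for every $S\subseteq N$, and this is all we will use about them:
\begin{itemize}
\item[$(*)$] $v(S)$ is the size of some $3$-matching of $G[S]$, and $v(S)\geq |M|$ for every admissible set $M$ of edges of $G[S]$.
\end{itemize}

\medskip
\noindent
{\bf Theorem~\ref{t-hard} (restated).}
{\it \emph{P1} is co-\NP-complete, and \emph{P2} and \emph{P3} are co-\NP-hard, both for uniform $b$-matching games with $b\equiv 3$ and for uniform partitioned matching games in which every player owns three vertices.}

\begin{proof}
Let $(N,v)$ be either of the two games above. By $(*)$, each $v(S)$ is an integer with $v(S)\leq\frac32|S|$. We call $S$ \emph{saturated} if $v(S)=\frac32|S|$. In that case $S$ is the vertex set of a $3$-regular subgraph of $G$. Otherwise, $v(S)\leq\frac32|S|-\frac12$.

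Take all sets $E_\ell$ together with a perfect matching of $H-\rho$. This is an admissible set that meets $\rho$ twice and every other vertex three times. So it has size $\frac32n-\frac12$, and by integrality $v(N)=\frac32n-\frac12$. Thus we obtain an allocation $x^*$ by setting
\[
x^*_\rho=1\qquad\mbox{and}\qquad x^*_p=\tfrac32\quad\mbox{for all } p\neq\rho.
\]

\noindent
{\it Claim 1: If the instance has a solution, then the core is empty.}\\
{\it Proof:} Let $A$ be a solution, and let $S_1,S_2,S_3$ be the sets of players with labels in
\[
L_1=\{s,t\}\cup U,\qquad L_2=\{r,s\}\cup A,\qquad L_3=\{r,t\}\cup(U\setminus A),
\]
respectively. Each $S_h$ contains two vertices of the triangle. In every copy of $K_{3,3}$, the set $S_1$ has three vertices on each side, $S_2$ has one on each side, and $S_3$ has two on each side. Hence the subgraph of $H$ induced by $S_h\cap V(H)$ has a perfect matching. Adding the sets $E_\ell$ with $\ell\in L_h$ gives an admissible set in $G[S_h]$ that meets every vertex of $S_h$ three times. So $S_1,S_2,S_3$ are saturated. As every player lies in exactly two of them, a core allocation $x$ would satisfy
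\[
3n-1=2x(N)=x(S_1)+x(S_2)+x(S_3)\geq\tfrac32\bigl(|S_1|+|S_2|+|S_3|\bigr)=3n,
\]
which is impossible. \dia

\medskip
\noindent
{\it Claim 2: If $x^*$ is not in the core, then the instance has a solution.}\\
{\it Proof:} Let $S$ block $x^*$. By the definition of $x^*$, the coalition $S$ is saturated and contains $\rho$. Let $F$ be a $3$-regular subgraph of $G$ with vertex set $S$. Each $Q_\ell$ is connected and its vertices have degree~$3$ in $G$, so $F$ contains all edges of $E_\ell$ or none. Put $f(\ell)=1$ in the first case and $f(\ell)=0$ in the second.

For a vertex $p$ of $H$ labelled $\ell$, let $d(p)$ be the number of edges of $E(F)\cap E(H)$ at $p$. Then $d(p)+2f(\ell)$ equals $3$ if $p\in S$, and $0$ otherwise. Therefore,
\begin{equation}\label{e-mod}
d(p)\equiv f(\ell)\pmod 3.
\end{equation}
On the triangle we have $d(p)\leq 2$, so there $d(p)=f(\ell)$. As $\rho\in S$, we must have $f(r)=1$. The sum of $d$ over the triangle is even, and so $f(s)+f(t)=1$.

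Now consider the copy of $K_{3,3}$ for a clause $\{i,j,k\}$. Its two sides have the same sum of $d$-values, so (\ref{e-mod}) gives
\[
f(i)+f(j)+f(k)\equiv f(s)+2f(t)\pmod 3.
\]
The right-hand side is $1$ or $2$ and the left-hand side lies between $0$ and $3$, so they are equal. Hence $\{i\in U \mid f(i)=1\}$ is a solution if $f(s)=1$, and $\{i\in U \mid f(i)=0\}$ is a solution if $f(t)=1$. \dia

\medskip
\noindent
By the two claims, the instance has no solution if and only if $x^*$ is in the core, and this holds if and only if the core is non-empty. The construction takes polynomial time, so P1--P3 are co-\NP-hard for both classes. Finally, P1 is in co-\NP: a certificate consists of a coalition $S$ and a $b$-matching or matching available to $S$ whose weight exceeds $x(S)$. \qed
\end{proof}

\section{The Proof of Theorem~\ref{t-easy}}\label{s-easy}

We use two classical results. First, a maximum weight matching in a graph with rational edge weights can be found in polynomial time~\cite{Ed65}. Second, let a polyhedron in $\R^n$ be defined by rational inequalities, each of encoding length at most $\varphi$. Suppose that an oracle tests if a given rational point lies in the polyhedron, and returns a violated inequality if it does not. Then we can find a point of the polyhedron, or conclude that it is empty, in oracle time polynomial in $n$ and $\varphi$~\cite[Section~6.4]{GLS88}.

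\medskip
\noindent
{\bf Theorem~\ref{t-easy} (restated).}
{\it For partitioned matching games of width $c\leq 2$, each of \emph{P1}--\emph{P3} has a polynomial-time algorithm.}

\begin{proof}
Let $(N,v)$ be such a game on $(G,w)$. Adding isolated vertices does not change $v$, so we may assume that $|V_p|=2$ for all $p\in N$. Given a rational vector $x\in\R^N$, we obtain a multigraph $G_x$ from $G$ by joining the two vertices of each $V_p$ by a new edge $e_p$ of weight $x_p$. Let $M$ be a maximum weight matching of $G_x$, and let $\mu$ be its weight. (To compute $M$, keep only the heavier of any two parallel edges.) We claim that
\begin{equation}\label{e-max}
\mu=\max_{S\subseteq N}\,\bigl(v(S)+x(N\setminus S)\bigr),
\end{equation}
and that $S^*=\{p\in N\mid e_p\notin M\}$ attains the maximum.

For any $S$, a matching of weight $v(S)$ on the vertices owned by $S$ can be extended by the edges $e_p$ with $p\notin S$. So $\mu\geq v(S)+x(N\setminus S)$. On the other hand, the edges of $M$ that belong to $G$ only meet vertices owned by $S^*$. So $\mu\leq v(S^*)+x(N\setminus S^*)$, which proves the claim.

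By (\ref{e-max}), no coalition blocks $x$ if $\mu\leq x(N)$, and $S^*$ blocks $x$ if $\mu>x(N)$. This solves P1. Together with the test whether $x(N)=v(N)$, it is a polynomial-time separation oracle for the core. Each core constraint has polynomial encoding length, so P2 and P3 are polynomial-time solvable as well. \qed
\end{proof}

\section{Conclusions}\label{s-con}

We reproved the hardness of P2 and P3 for $b$-matching games and the dichotomy for partitioned matching games from~\cite{BBKPP25}. The two general reductions between the classes in~\cite{BBKPP25} were not needed, and we did not consider the results in that paper on matchings close to a target allocation.

Our hard instances are quite restricted. The $b$-matching games have $b\equiv 3$ and maximum degree~$5$. The partitioned matching games are played on a disjoint union of one triangle, copies of $K_{3,3}$ and isolated edges. In all of them the core is non-empty exactly when it contains the explicit allocation $x^*$. For this reason our proof does not address the following two questions, the first of which was raised in~\cite{BBKPP25}.

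\begin{enumerate}
\item Does P2 belong to co-\NP\ for $b\leq 3$, or for width $c\leq 3$?
\item How hard is it to find a core allocation of such a game if the core is promised to be non-empty?
\end{enumerate}

\end{document}
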